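# Arbitrary dynamics from local and non-local reactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immobile species that react inside the nodes of a network, and in mean field across its links, can lose homogeneity through an instability governed by the reactive Laplacian. The known criteria are linear and leave open what the instability produces. We prove that, for fixed kinetics with a nondegenerate stationary instability, every flow on a compact manifold occurs to any accuracy on an attracting invariant manifold of some undirected network. This manifold lies as close as desired to the homogeneous state, and each of its orbits is reached from arbitrarily small perturbations of that state. Up to one fast phase, the same universality holds for nondegenerate supercritical oscillatory instabilities and Benjamin–Feir instabilities. Only the network is designed, and it can be taken unweighted when one further mode is stable. For a single species and for Stuart–Landau oscillators we obtain exact alternatives between gradient-like and arbitrary dynamics.

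## I. Introduction

Turing showed that coupling can destabilize a uniform state which the local reactions alone would preserve [1]. On networks, the onset of this instability is read from the spectrum of a Laplacian [2,3]. Cencetti, Battiston, Carletti and Fanelli observed that no transport is needed [4]. Species that remain on their nodes and react with the average of their neighbours obey a similar dispersion relation. For two species on undirected networks they derived conditions for a perturbation to grow, and they explored the outcome numerically. The linear theory has since been extended to directed interactions [5], and to global kinetics and temporal networks [6].

A positive dispersion relation does not determine the final state, as stressed in [5]. Nonlinear studies on networks describe stationary branches or the amplitude of one critical mode [7,8]. Much richer behaviour is known when the equations themselves may be designed. The realization method of Poláčik and Vakulenko embeds prescribed dynamics in parabolic equations with tailored spatial coefficients, and in neural networks with directed weights of both signs [9–11]. Nijholt, Pereira, Queiroz and Turaev obtain chaos from identical stable units, by designing the matrix that couples the species and allowing perturbations of the kinetics [12].

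Here the kinetics are given, the nodes are identical, and the weights are symmetric and nonnegative. We show that the instability of [4], under nondegeneracy conditions and for any number of species, already generates every finite-dimensional dynamics. The main step is to build small subnetworks between which undirected links act as directed couplings of either sign.

## II. The scheme of interaction

Let $x_i\in\mathbb R^n$ be the concentrations on node $i$. The model of [4] is

$$\dot x_i=\frac1{k_i}\sum_jA_{ij}F(x_i,x_j),\qquad k_i=\sum_jA_{ij}.\tag{1}$$

The function $F$ contains the local and non-local reactions and is assumed real analytic. Subscripts $1,2$ on $F$ denote derivatives in its two arguments. A *network* is a connected, symmetric, nonnegative matrix $A$ with positive diagonal. It is *binary* if all its entries are 0 or 1.

With $f(x)=F(x,x)$ and $G(x,y)=F(x,y)-f(x)$,

$$\dot x_i=f(x_i)+\frac1{k_i}\sum_{j\ne i}A_{ij}G(x_i,x_j).\tag{2}$$

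We call $k_i$ the *mass* of node $i$. Masses and link weights can be prescribed independently provided $\sum_{j\ne i}A_{ij}<k_i$, since the loop $A_{ii}$ takes up the difference. Links are always added at fixed masses.

Suppose that $f(0)=0$ and that $J=Df(0)$ is Hurwitz, that is, has all eigenvalues in the open left half-plane. Put $J_R=F_2(0,0)$. Linear perturbations split into modes governed by $J+\Lambda J_R$, where $\Lambda\in(-2,0]$ is an eigenvalue of the reactive Laplacian $A_{ij}/k_i-\delta_{ij}$ [4]. Every negative value in this range occurs on a *dimer*: two nodes of masses $1/a$ and $1/b$, with $0<a,b<1$, joined by a link of weight one. Its nonzero eigenvalue is $-(a+b)$, with eigenvector $\phi=(a,-b)$.

Let $X$ be a smooth vector field on a compact manifold $M$ without boundary, and let $\eta>0$.

- A network **realizes** $X$ within $\eta$ if it has an asymptotically stable invariant manifold, identified with $M$ by a $C^2$ diffeomorphism, on which its vector field is $\eta$-close to $X$ in $C^1$ after a constant rescaling of time.
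- It does so **up to a fast phase** if the manifold is $M\times S^1$ instead, and an iterate of the return map to $M\times\{0\}$ is $\eta$-close in $C^1$ to the time-one map of $X$.
- The realization is **spontaneous** if every orbit on the manifold is approached, as $t\to+\infty$, by a solution that tends to the homogeneous state as $t\to-\infty$.

The scheme $F$ is **universal** if every $X$ is realized within every $\eta$ by some network.

## III. Nonlinear stability analysis

Call $\Lambda_c\in(-2,0)$ a *crossing* if $J+\Lambda_cJ_R$ has a simple eigenvalue $0$ (stationary case) or a simple pair $\pm i\omega_0$ (oscillatory case), its other eigenvalues have negative real part, and

$$\operatorname{Re}\kappa\neq0,\qquad \kappa=\ell^TJ_Rv.$$

Here $v,\ell$ are right and left eigenvectors for $0$ or $i\omega_0$, with $\ell^Tv=1$. For two species, crossings are the thresholds of the determinant and trace conditions of [4]. (The formula for the roots $\Lambda_\pm$ given there should be divided by $\det(J^{-1}J_R)$, and these roots need not be real.)

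At a stationary crossing define, with derivatives taken at $(0,0)$,

$$q=\ell^T\Big[\tfrac12F_{11}+(1+\Lambda_c)\big(F_{12}+\tfrac12F_{22}\big)\Big](v,v).$$

If $q\ne0$, choose a dimer with $a+b=-\Lambda_c$ and $(a-b)q<0$. As its link weight varies, a branch of patterns bifurcates from the origin. We parametrize it by $s=\ell^T(x_1-x_2)/(a+b)$. Let $y(s)$ be the state of node 1, and $R(s)$ the $(1,1)$ block of the inverse Jacobian of the dimer. Set

$$\mathcal K(s,s')=\ell^TF_2(0,y(s))\,R(s)\,F_2(y(s),y(s'))\,R(s')\,F_2(y(s'),0)\,v.$$

This is the gain of a signal relayed through two patterned dimers. The crossing is *non-reciprocal* if $\mathcal K(s,s')\not\equiv\mathcal K(s',s)$ near the origin.

At an oscillatory crossing, take $a=b=-\Lambda_c/2$. Let $\dot z=i\omega_0z-g|z|^2z+\cdots$ be the Hopf normal form of this dimer.

**Theorem 1 (fixed points).**

(a) *If $J+\Lambda J_R$ is Hurwitz for all $\Lambda\in[-2,0]$, there is $\delta>0$ such that, on every network, each solution with $\max_i|x_i(t)|\le\delta$ for all $t\ge0$ tends to $0$.*

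(b) *If there is a non-reciprocal stationary crossing with $q\neq0$, the scheme is spontaneously universal. Given the derivatives of $F$ up to order three, non-reciprocity holds for all but at most one value of $\ell^T(F_{1122}-F_{1222})(v,v,v,v)$.*

(c) *If there is an oscillatory crossing with $\operatorname{Re}g>0$, and $\bar g\kappa$ is neither real nor purely imaginary, the scheme is spontaneously universal up to a fast phase.*

*In (b) and (c) the manifolds can be placed in $\{\max_i|x_i|<\delta\}$ for any $\delta>0$.*

Apart from degenerate cases and subcritical oscillatory crossings, the linear criterion therefore separates schemes with no small patterns from schemes with small patterns of every dynamical type. Hyperbolic attractors persist under $C^1$ perturbations. Hence (b) produces each of them, with a basin that meets every neighbourhood of the homogeneous state.

Suppose now that $\dot x=f(x)$ has a linearly stable cycle $x^*(\theta)$, with $\dot\theta=\omega\ne0$. Let $Z(\theta)$ be the gradient of its asymptotic phase. The usual coupling function [13,14] is

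$$\Gamma(\varphi)=\frac1{2\pi}\int_0^{2\pi}Z(\theta)\cdot G\big(x^*(\theta),x^*(\theta+\varphi)\big)\,d\theta .$$

One has $\Gamma(0)=0$, and $\Gamma'(0)<0$ is the Benjamin–Feir instability of the synchronous oscillation.

**Theorem 2 (limit cycles).** *If $\Gamma$ has only simple zeros and is not odd, the scheme is universal up to a fast phase. It is spontaneously so if, in addition, $\Gamma'(0)<0$ and $\Gamma(-\psi)\ne0$, where $\psi$ is a nonzero root of $\Gamma$ of least modulus.*

For odd $\Gamma$ the phase equations are a gradient system on every undirected network, so non-oddness is necessary at the level of those equations.

**Theorem 3 (binary networks).** *If the mode $\Lambda=-1$ is exponentially stable, the networks in Theorems 1(b), 1(c) and 2 can be taken binary.*

The proofs are given in the Appendix.

## IV. Applications and discussion

We begin with a single species. It has a crossing, at $\Lambda_c=-J/J_R$, exactly when $J_R<J/2$. Assume this and $q\neq0$. Then the following alternative holds:

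*If $\partial_x\partial_y\log|F_2(x,y)|$ is symmetric in $x,y$ near the origin, (1) is a gradient system near the homogeneous state on every network. Otherwise the scheme is spontaneously universal.*

Indeed, the factors $R$ are now nonzero scalars, so reciprocity reads

$$F_2(0,x)F_2(x,y)F_2(y,0)=F_2(0,y)F_2(y,x)F_2(x,0).$$

This is Kolmogorov's cycle condition [15]. On taking logarithms, it is equivalent to the stated symmetry. If it fails, Theorem 1(b) applies. If it holds, put $\rho(x)=F_2(0,x)/F_2(x,0)>0$. The form $\rho(x)F(x,y)\,dx+\rho(y)F(y,x)\,dy$ is then closed and has a symmetric primitive $U$. Consequently

$$k_i\rho(x_i)\dot x_i=\partial_{x_i}\tfrac12\sum_{j,l}A_{jl}U(x_j,x_l).$$

For instance, consider a population whose births are limited by local and remote competition:

$$F(x,y)=\frac{Bx}{1+x+\gamma y}-x,\qquad B>1,\quad\gamma>0 .$$

At the equilibrium $x^*=(B-1)/(1+\gamma)$,

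$$J+\Lambda J_R=-\frac{x^*}B\,[1+\gamma(1+\Lambda)].$$

For $\gamma<1$, Theorem 1(a) applies. For $\gamma>1$ there is a crossing at $\Lambda_c=-1-1/\gamma$, with $q=-(B-1)/B^2$. Moreover $\partial_x\partial_y\log|F_2|=2\gamma/(1+x+\gamma y)^2$ is not symmetric, and the mode $\Lambda=-1$ is stable. This one species is thus spontaneously universal on binary undirected networks whenever $\gamma>1$.

Next we take the Volterra model of [4],

$$\dot x_i=-4x_i+\tfrac23y_i\langle x\rangle_i+\tfrac{10}3x_i\langle y\rangle_i,\qquad
\dot y_i=y_i\big(6-4\langle x\rangle_i-2\langle y\rangle_i\big),\tag{3}$$

where $\langle x\rangle_i=\sum_jA_{ij}x_j/k_i$. In the notation of that paper, $c_1=c_2=d=4$, $r=6$, $s=2$ and $\beta=1/6$. Appendix G finds an oscillatory crossing with

$$\Lambda_c=-\tfrac32,\qquad \kappa=-\tfrac23-4i,\qquad g=\tfrac92+4i,\qquad \bar g\kappa=-19-\tfrac{46}3i .$$

Theorem 1(c) applies to these parameters and to all nearby ones.

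Finally we take the Stuart–Landau scheme of [4], $\dot w_i=\sigma\langle w\rangle_i-\beta|w_i|^2w_i$, with $\operatorname{Re}\sigma,\operatorname{Re}\beta>0$. Write $\bar\beta\sigma/\operatorname{Re}\beta=c+i\omega$ and assume $c\ne0$. Here $\omega$ is the frequency of the cycle, and $c<0$ is the instability condition of [4].

*The scheme is universal up to a fast phase if and only if $\omega\ne0$. It is spontaneously so if and only if, in addition, $c<0$.*

For $\omega\neq0$ the asymptotic phase is $\arg w-(\operatorname{Im}\beta/\operatorname{Re}\beta)\log|w|$ up to a constant, which gives

$$\Gamma(\varphi)=c\sin\varphi+\omega(\cos\varphi-1).$$

Its zeros are $0$ and $\psi=2\arctan(c/\omega)$. Both are simple, and $\Gamma(-\psi)=-2c\sin\psi\ne0$, so Theorem 2 applies. If $c>0$, synchrony is stable on every network [4], which excludes spontaneity. If $\omega=0$, then $\sigma/\beta$ is real, and

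$$E=\frac\sigma\beta\sum_{i,j}A_{ij}\bar w_iw_j-\frac12\sum_ik_i|w_i|^4$$

satisfies $\dot E=2\operatorname{Re}(1/\beta)\sum_ik_i|\dot w_i|^2$. Every recurrent solution is then stationary.

The non-local instability can thus select arbitrarily complex dynamics through the network alone, even with one species. The networks depend on the target, the realized dynamics is slow, and we give no bound on the number of nodes. We also do not claim that a typical small perturbation reaches the prescribed attractor, only that an open set of them does.

## References

1. A. M. Turing, Phil. Trans. R. Soc. B **237**, 37 (1952).
2. H. Nakao and A. S. Mikhailov, Nat. Phys. **6**, 544 (2010).
3. R. Muolo, L. Giambagli, H. Nakao, D. Fanelli and T. Carletti, arXiv:2407.07663.
4. G. Cencetti, F. Battiston, T. Carletti and D. Fanelli, *Generalized patterns from local and non local reactions*, arXiv:1906.09048.
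5. T. Carletti and R. Muolo, arXiv:2111.07121.
6. J. Ritchie, arXiv:2205.10946 and arXiv:2610.10938.
7. M. Wolfrum, Physica D **241**, 1351 (2012).
8. S. Contemori, F. Di Patti, D. Fanelli and F. Miele, arXiv:1508.00148.
9. P. Poláčik, J. Differential Equations **89**, 244 (1991).
10. S. A. Vakulenko, Adv. Differential Equations **5**, 1139 (2000); J. Dyn. Differential Equations **30**, 175 (2018).
11. K. Funahashi and Y. Nakamura, Neural Networks **6**, 801 (1993).
12. E. Nijholt, T. Pereira, F. C. Queiroz and D. Turaev, arXiv:2308.10472.
13. F. C. Hoppensteadt and E. M. Izhikevich, *Weakly Connected Neural Networks* (Springer, 1997).
14. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
15. F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).
16. M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds* (Springer, 1977).
17. N. Fenichel, J. Differential Equations **31**, 53 (1979).
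18. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).
19. N. Alon and Y. Roichman, Random Struct. Algorithms **5**, 271 (1994).

## Appendix

### A. Invariant manifolds

We use two standard results.

**Persistence** [16, Thm 4.1]. A compact, attracting, 2-normally hyperbolic invariant manifold of a flow or diffeomorphism persists under $C^2$-small perturbations. The new manifold is $C^2$-close, of the same kind, and is the maximal invariant set in a fixed neighbourhood. Compact parts of its stable fibres vary continuously in $C^1$ with the base point and the system.

**Reduction** [17]. Let $\dot\zeta=\epsilon Y(\zeta,u,\epsilon)$, $\dot u=V(\zeta,u,\epsilon)$ be smooth. Suppose that $V(\zeta,u_0(\zeta),0)=0$, with $\partial_uV$ Hurwitz, for $\zeta$ in a closed ball. For small $\epsilon$ there is a locally invariant graph over the ball, attracting at a rate of order one. On it, $\dot\zeta/\epsilon$ tends in $C^2$ to the reduced field $Y(\zeta,u_0(\zeta),0)$.

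The stable and unstable manifolds of an equilibrium will mean those belonging to the eigenvalues with strictly negative and strictly positive real part. Along a smooth family of equilibria they continue smoothly as strong stable and strong unstable manifolds [16,17].

Fix $M,X,\eta$. A system *carries* $X$ if it realizes $X$ within $\eta$ on an attracting, 2-normally hyperbolic manifold. It carries $X$ *transversally* if every stable fibre also meets the unstable manifold of the homogeneous equilibrium transversally. The realization is then spontaneous.

By persistence and the compactness of $M$, both properties survive small perturbations that preserve the homogeneous equilibrium. By reduction and persistence, a slow–fast system carries $X$ for small $\epsilon$ if its reduced field does.

### B. From one module to arbitrary dynamics

The first lemma is a variant of the slow–fast approximation used for neural networks [10,11].

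**Lemma 1.** *Some system*

$$\dot\zeta_m=Q_m\zeta_m^2+h_m+\sum_{m'}B_{mm'}\zeta_{m'},\qquad Q_m\neq0,\tag{4}$$

*carries $X$.*

*Proof.* Embed $M$ in the open unit ball of some $\mathbb R^d$. Extend $X$ smoothly, and add $-C\nabla\operatorname{dist}(\cdot,M)^2$ near $M$, with $C$ large. The resulting field carries $X$.

The functions $\sqrt{1+w\cdot z}$, with $|w|\le\frac12$, span a dense subspace of $C^2$ on the closed ball. Indeed, the closure of their span contains their $w$-derivatives at $w=0$, which are nonzero multiples of all the monomials. Hence some finite sum $\sum_je_j\sqrt{1+w_j\cdot z}$, with $e_j\in\mathbb R^d$, carries $X$. This sum is the reduced field of

$$\dot z=\epsilon\sum_je_ju_j,\qquad \dot u_j=1+w_j\cdot z-u_j^2 .$$

Fix a small $\epsilon$, and add a much smaller multiple of $z_m^2$ to each $\dot z_m$. ∎

A *module* is a network $\dot\xi=\Phi(\xi,\nu)$, where $\nu$ is a change in one positive link weight, with a fold at $(\xi^*,0)$. This means that $\xi^*$ is an equilibrium, that $L=D_\xi\Phi$ has a simple eigenvalue $0$ with all others in the open left half-plane, and that

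$$Q=\tfrac12\mathbf l^TD_\xi^2\Phi(\mathbf v,\mathbf v)\ne0,\qquad \mathbf l^T\Phi_\nu\ne0 .$$

Here $\mathbf v,\mathbf l$ are the right and left null vectors, with $\mathbf l^T\mathbf v=1$. For nodes $p,p'$ of the module, put

$$K_{pp'}=k_p^{-1}\,\mathbf l_p^TF_2(\xi_p^*,\xi_{p'}^*)\,\mathbf v_{p'} .$$

**Lemma 2.** *Suppose that $K\ne K^T$ and that $K+K^T$ has entries of both signs. Then some network of weakly linked copies of the module carries $X$, with every copy arbitrarily near $\xi^*$. It does so transversally if, in the module, the unstable manifold of the homogeneous state meets the stable manifold of $\xi^*$ transversally.*

*Proof.* We use the scaling for weakly coupled folds from [13, Ch. 5]. Link node $p$ of copy $m$ to node $p'$ of copy $m'\neq m$ with weight $\epsilon w^{mm'}_{pp'}=\epsilon w^{m'm}_{p'p}$. Then $\dot\xi_m=\Phi(\xi_m,\nu_m)+\epsilon C_m$, where

$$(C_m)_p=k_p^{-1}\sum_{m',p'}w^{mm'}_{pp'}G(\xi_{m,p},\xi_{m',p'}).$$

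Substitute

$$\xi_m=\xi^*+\epsilon(\zeta_m\mathbf v+u_m),\qquad \mathbf l^Tu_m=0,\qquad \nu_m=\epsilon\nu_m'+\epsilon^2\nu_m''.$$

Choose $\nu'_m$ so that $b_m=\nu_m'\Phi_\nu+C_m(\xi^*,\dots,\xi^*)$ satisfies $\mathbf l^Tb_m=0$. Then $\dot u_m=Lu_m+b_m+O(\epsilon)$ and $\dot\zeta_m=O(\epsilon)$. The fast equilibrium is independent of $\zeta$, and Taylor expansion gives the reduced field

$$Q\zeta_m^2+d_m\zeta_m+h_m+\sum_{m'\ne m}B_{mm'}\zeta_{m'},\tag{5}$$

with

$$(B_{mm'},B_{m'm})=\sum_{p,p'}w^{mm'}_{pp'}\,(K_{pp'},K_{p'p}).$$

The numbers $d_m$ are determined by the weights. The numbers $h_m$ are free, since $\nu_m''$ enters only through the constant $\nu_m''\mathbf l^T\Phi_\nu$.

The convex cone generated by the vectors $(K_{pp'},K_{p'p})$ is symmetric about the diagonal. By hypothesis it contains $\pm(1,1)$ and a point off the diagonal, so it is the whole plane. Thus positive weights produce any off-diagonal matrix $B$.

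Now rescale the variables of (4) so that all $Q_m=Q$. Choose weights that give its off-diagonal entries. Translate its variables so that its diagonal entries become $d_m$; this leaves the off-diagonal entries unchanged. Finally match the constants by means of $\nu''_m$. Then (5) carries $X$, and so does the network for small $\epsilon$.

For the last claim, consider the centre manifold of the product at $(\xi^*,\dots,\xi^*)$, with $\epsilon$ as a parameter. It contains our manifold, which is invariant and lies within $O(\epsilon)$ of that point. At $\epsilon=0$, the strong stable leaf through that point meets the product of the unstable manifolds transversally. Leaves depend continuously in $C^1$ on the base point and on $\epsilon$. The same therefore holds for the leaf through each point of our manifold, and hence for the stable fibre containing that leaf. ∎

Our modules consist of a *core* and several *probes*. The core rests at the homogeneous state $0$, with a simple zero eigenvalue and null vectors $\mathbf v^0,\mathbf l^0$. A probe is a network at a linearly stable equilibrium, with a marked node $p$ in state $y_p$. Let $R_p$ be the $(p,p)$ block of its inverse Jacobian.

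Link each marked node $p$ to a core node $i(p)$, with weight $c_p=O(\tau)$. Suppose the result has a fold within $O(\tau)$ of the uncoupled equilibrium. The probe components of $L\mathbf v=0$ and $\mathbf l^TL=0$ give

$$\mathbf v_p=-\frac{c_p}{k_p}R_pF_2(y_p,0)\mathbf v^0_{i(p)}+O(\tau^2),\qquad
\mathbf l_p^T=-\frac{c_p}{k_{i(p)}}\mathbf l^{0T}_{i(p)}F_2(0,y_p)R_p+O(\tau^2).$$

Therefore

$$K_{pp'}=\frac{c_pc_{p'}}{k_pk_{p'}k_{i(p)}}\,\mathbf l^{0T}_{i(p)}F_2(0,y_p)R_pF_2(y_p,y_{p'})R_{p'}F_2(y_{p'},0)\mathbf v^0_{i(p')}+O(\tau^3).\tag{6}$$

### C. Stationary instabilities: proof of Theorem 1(a,b)

*Part (a).* In the norm $\|x\|^2=\sum_ik_i|x_i|^2$, the matrix $W_{ij}=A_{ij}/k_i$ is a self-adjoint contraction. By compactness of $[-2,0]$, the linearized flow is bounded by $Ce^{-\gamma t}$, with $C,\gamma>0$ independent of the network. The nonlinear remainder at node $i$ is at most $C'\delta(|x_i|+\sum_jW_{ij}|x_j|)$, so its norm is at most $2C'\delta\|x\|$. Gronwall's inequality gives decay when $2CC'\delta<\gamma$.

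*The dimer.* The critical dimer has null vectors

$$\mathbf v^0_i=\phi_iv,\qquad \mathbf l^0_i=\frac{k_i\phi_i}{a+b}\,\ell .$$

Its quadratic term along $\mathbf v^0$, at node $i$, is

$$\sum_jW_{ij}\big[\tfrac12F_{11}\phi_i^2+F_{12}\phi_i\phi_j+\tfrac12F_{22}\phi_j^2\big](v,v).$$

Project on $\mathbf l^0$, using self-adjointness, $W\phi=(1+\Lambda_c)\phi$ and $\sum_ik_i\phi_i^3=a^2-b^2$. With link weight $1+\nu$, the equation on the centre manifold is

$$\dot s=\Lambda_c\kappa\,\nu s+(a-b)q\,s^2+\cdots .$$

The bifurcation is transcritical and its branch is analytic. On the branch, $y(s)=asv+O(s^2)$, and the critical eigenvalue is $\lambda(s)=(a-b)qs+O(s^2)$. For small $s>0$ the pattern is stable, the origin has one unstable direction, and an orbit joins the origin to the pattern.

*Non-reciprocity is generic.* Let $\Pi(s)$ be the spectral projection for $\lambda(s)$. Let $S(s)$ be the inverse of the Jacobian on the complementary subspace, extended by zero. Then

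$$\lambda(s)R(s)=[\Pi(s)+\lambda(s)S(s)]_{11}$$

is analytic, and equals $\frac a{a+b}v\ell^T$ at $s=0$. Through order $s^2$, this matrix and $y(s)$ involve only derivatives of $F$ up to order three. Consider the analytic function

$$\lambda(s)\lambda(s')\,[\mathcal K(s,s')-\mathcal K(s',s)].$$

Fourth derivatives enter its coefficient of $s^2s'$ only through the middle factor of $\mathcal K$. That coefficient is therefore

$$\frac{a^5\kappa^2}{2(a+b)^2}\,\ell^T(F_{1122}-F_{1222})(v,v,v,v)+\chi,$$

where $\chi$ depends only on derivatives up to order three. This proves the second sentence of (b). Analyticity also shows that a non-reciprocal crossing has arbitrarily small $s_1,s_2>0$ with $\mathcal K(s_1,s_2)\neq\mathcal K(s_2,s_1)$.

*The module.* Take the critical dimer as core, and the patterns $s_1,s_2$ as probes, each marked at its node 1. Link probe $j$ to core node $j$ with weight $c_j$. At $c_1=c_2=0$,

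$$g_j:=\mathbf l^{0T}\partial_{c_j}\Phi=\frac{\phi_j}{a+b}\,\ell^TG(0,y(s_j))=\frac{\phi_ja\kappa s_j}{a+b}+O(s_j^2).$$

Hence $g_1g_2<0$. The quadratic coefficient $(a-b)q$ is nonzero, so the implicit function theorem gives a smooth curve of folds $\xi^*(\tau)$, at weights $c_j=\tau\bar c_j+O(\tau^2)$. Differentiating $\Phi=0$ along it and applying $\mathbf l^0$ yields $\bar c_1g_1+\bar c_2g_2=0$. We may thus take $\bar c_1,\bar c_2>0$.

On core nodes, $K_{ij}\to\kappa\phi_i\phi_j/(a+b)$ as $\tau\to0$. So $K+K^T$ has entries of both signs. By (6), the two entries between the marked nodes are, up to $O(\tau^3)$, the same nonzero multiple of $\tau^2\mathcal K(s_1,s_2)$ and $\tau^2\mathcal K(s_2,s_1)$. So $K\ne K^T$ for small $\tau>0$. Lemma 2 gives universality arbitrarily near the origin.

*Spontaneity.* We use Melnikov's method [18]. Let $\gamma_j(t)$ join the origin to the pattern in probe $j$, and let $\gamma_j^1$ be its marked component. Put

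$$h_j(t)=\frac{\phi_j}{a+b}\,\ell^TG(0,\gamma^1_j(t)).$$

This function tends exponentially to $0$ at $-\infty$ and to $g_j$ at $+\infty$.

At $\tau=0$, the orbits $(0,\gamma_1(t+\Delta),\gamma_2(t))$ lie in the unstable manifold of the origin. They also lie in the stable manifold of $\xi^*(0)$, a hypersurface whose tangent space along them is $\ker\mathbf l^{0T}$. For small $\tau$, continue them smoothly to solutions $\xi^u,\xi^s$ in the two continued manifolds, with $\xi^u(0)-\xi^s(0)$ parallel to $\mathbf v^0$.

The core stays at $0$ along the unperturbed orbits. The variational equation therefore gives, for either family at $\tau=0$,

$$\frac d{dt}\,\mathbf l^{0T}\partial_\tau\xi=\bar c_1h_1(t+\Delta)+\bar c_2h_2(t).$$

Moreover $\partial_\tau\xi^u\to0$ as $t\to-\infty$, and $\partial_\tau\xi^s\to\partial_\tau\xi^*$ as $t\to+\infty$. Hence $\mathbf l^{0T}(\xi^u(0)-\xi^s(0))=\tau\mathcal M(\Delta)+O(\tau^2)$, where

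$$\mathcal M(\Delta)=\int_{-\infty}^{\infty}\big[\bar c_1h_1(t+\Delta)+\bar c_2h_2(t)\big]dt-\mathbf l^{0T}\partial_\tau\xi^*(0).$$

The integral converges because $\bar c_1g_1+\bar c_2g_2=0$. Its derivative in $\Delta$ is the nonzero constant $\bar c_1g_1$, so $\mathcal M$ has a simple zero. The two manifolds thus meet transversally for small $\tau>0$, and Lemma 2 completes the proof. ∎

### D. Limit cycles: proof of Theorem 2

We first treat the phase equations

$$\dot\theta_i=\frac1{k_i}\sum_{j\geq0}A_{ij}\Gamma(\theta_j-\theta_i),\qquad i\ge1,\tag{7}$$

on connected graphs with arbitrary positive masses and with a pacemaker $\theta_0\equiv0$. Appendix B applies with $F_2(\theta,\theta')=\Gamma'(\theta'-\theta)$, all copies sharing the pacemaker. We now require $R_p<0$ of a probe, and call the value $\alpha_p$ at its marked node its *phase*.

If $\Gamma'(0)<0$, the origin is a hyperbolic repeller of (7). In fact, one fixed cube $\mathcal C=\{\max_i|\theta_i|<\delta_0\}$ flows to it backward in time, for every graph. In that cube the reversed system reads $\dot\theta_i=\sum_jb_{ij}(\theta)(\theta_j-\theta_i)$, with $b_{ij}>0$ on links. So $\max_i|\theta_i|$ cannot increase, and connectedness forces it to zero. Call a probe *accessible* if its basin meets the unstable manifold of the origin. This is an open condition.

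*Step 1: the phases of probes are dense.* There are two cases.

In the first case there is $\psi\ge0$ with $\Gamma(\pm\psi)=0$ and $\Gamma'(\pm\psi)>0$. This covers $\Gamma'(0)>0$, with $\psi=0$. It also covers $\Gamma'(0)<0$ when the two zeros adjacent to $0$ are opposite.

Choose $\delta=2\pi m/N$ slightly above $\psi$, with $N$ a large prime and $0<m<N$. Then $\rho=-\Gamma(-\delta)/\Gamma(\delta)$ is positive. Form a cycle $0,1,\dots,N\equiv0$ and give link $(j,j+1)$ the weight $\rho^j$. The state $\theta_j=j\delta$ is an equilibrium. Its Jacobian is irreducible, with nonnegative off-diagonal entries and nonpositive row sums, negative at the two ends. It is therefore Hurwitz, and its inverse has negative entries. Every nonzero multiple of $2\pi/N$ is thus the phase of a probe.

In the remaining case $\Gamma'(0)<0$, and the nonzero root $\psi$ of least modulus has $\Gamma(-\psi)\ne0$. Here we show that *accessible* probes have dense phases. Since $\Gamma'(\psi)>0$, a single node obeying $\dot\theta=\Gamma(-\theta)$ is an accessible probe of phase $-\psi$.

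Two accessible probes $P,P'$ can be composed. Replace the pacemaker of $P'$ by the marked node $p$ of $P$. Multiply the weights of $P'$ by $\epsilon$ and its masses by $\epsilon/D$. In the limit $\epsilon=0$ the probe $P$ is unaffected, and the phases $u$ of $P'$ relative to $\theta_p$ obey

$$\dot u=D\,Y_{P'}(u)-\dot\theta_p\mathbf 1,$$

where $Y_{P'}$ is the field of $P'$. The Jacobian is block triangular. The composite is therefore a probe of phase $\alpha_p+\alpha_{p'}$, with marked entry $R_{p'}/D<0$.

To see that it is accessible, take $u(0)$ small and in the basin of $P'$. Start $P$ on its connecting orbit, so close to its equilibrium that the initial point lies in the basin of the composite. Backward in time, $u=0$ is exponentially stable for $Y_{P'}$, and $\dot\theta_p/D$ is uniformly small for large $D$. So $u$ stays small, and the backward orbit enters $\mathcal C$. All these properties persist for small $\epsilon>0$.

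The closure of the set of accessible phases is thus a semigroup. Composing two single nodes gives

$$\theta_2=\theta_1-\psi,\qquad \Gamma(-\theta_1)=-\epsilon\Gamma(-\psi),$$

so this set contains an interval. A subsemigroup of the circle that contains an interval is the whole circle.

*Step 2: choice of probes.* Put $T(\alpha,\alpha')=\Gamma'(\alpha)\Gamma'(\alpha'-\alpha)\Gamma'(-\alpha')$. We need four facts.

(i) The vectors $(\Gamma,\Gamma')(\alpha)$ positively span $\mathbb R^2$. Indeed, $\Gamma$ has a positive maximum and a negative minimum, and $\Gamma'$ takes both signs.

(ii) The vectors $(\Gamma,\Gamma',\Gamma'')(\alpha)$ span $\mathbb R^3$. Otherwise the Fourier series of $\Gamma$ would reduce to one harmonic with zero mean. Then $\Gamma(0)=0$ would make $\Gamma$ odd.

(iii) $T$ is not symmetric. Otherwise $\Gamma'(\alpha)/\Gamma'(-\alpha)$ would be multiplicative near $0$, hence equal to $e^{\mu\alpha}$ for a real $\mu$. By analyticity, $\Gamma'(\alpha)=e^{\mu\alpha}\Gamma'(-\alpha)$ on $\mathbb R$. Taking $\alpha=2\pi$ gives $\mu=0$, and $\Gamma$ would be odd.

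(iv) $T(\alpha,\alpha')+T(\alpha',\alpha)$ takes both signs. At $(0,0)$ it has the sign of $\Gamma'(0)$. If $\Gamma'(\alpha)\Gamma'(-\alpha)<0$ for some $\alpha$, it has the opposite sign at $(\alpha,\alpha)$. Otherwise $\Gamma'(\alpha)$ and $\Gamma'(-\alpha)$ have the same strict sign outside a discrete set. The opposite sign then occurs at $(\alpha,2\alpha)$, for any $\alpha$ outside a discrete set with $\Gamma'(2\alpha)\Gamma'(0)<0$.

Each fact is witnessed by finitely many phases and is an open condition on them. By Step 1, finitely many probes witness all four. In the second case of Step 1 we take them accessible. By (i) and (ii) there are $\bar c_p>0$ such that

$$H(\theta)=\sum_p\bar c_p\Gamma(\alpha_p-\theta)$$

satisfies $H(0)=H'(0)=0$ and $H''(0)\neq0$.

*Step 3: the module.* The core is one free oscillator of mass one, linked to the marked nodes with weights $\tau\bar c_p$. Reduction gives $\dot\theta=\tau[H(\theta)+O(\tau)]$. Adjust one coefficient $\bar c_p$ with $\Gamma(\alpha_p)\ne0$ by $O(\tau)$. The implicit function theorem then gives a fold at $\theta=O(\tau)$. By (6),

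$$K_{pp'}=\tau^2\,\frac{\bar c_p\bar c_{p'}R_pR_{p'}}{k_pk_{p'}}\,T(\alpha_p,\alpha_{p'})+O(\tau^3).$$

The prefactor is positive and symmetric. So (iii), (iv) and Lemma 2 give a system (7) that carries $X$.

Suppose the probes are accessible. As $\tau\to0$, the stable manifold of the fold converges on compact sets to the product of $\{\theta=0\}$ and their basins. It therefore meets $\mathcal C$. The unstable manifold of the origin is open, so the intersection is transversal, and (7) carries $X$ transversally.

Now release the pacemaker and give it a large finite mass. The field $Y$ governing the differences $\theta_i-\theta_0$ is a small perturbation of (7), and keeps these properties. Let $t_*>0$ be the constant for which $t_*Y$ approximates $X$.

*Step 4: the original equations.* Use the same masses in (2), with link weights $\epsilon A_{ij}$. For small $\epsilon$ the loops are positive. By phase reduction and averaging [13, Ch. 9], there is an attracting invariant torus with coordinates in which

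$$\dot\theta_i=\omega+\frac\epsilon{k_i}\sum_jA_{ij}\Gamma(\theta_j-\theta_i)+O(\epsilon^2),$$

the remainder being estimated in $C^2$. The return map to $\theta_0=0$ is $\mathcal P=\mathrm{id}+(2\pi\epsilon/|\omega|)Y+O(\epsilon^2)$. Its iterate of order $\lfloor t_*|\omega|/(2\pi\epsilon)\rfloor$ tends in $C^2$ to the time-$t_*$ map of $Y$.

By persistence, this iterate has a locally maximal attracting manifold near that of $Y$. The map $\mathcal P$ is near the identity and commutes with the iterate, so it preserves this manifold. Its suspension is the required $M\times S^1$, provided we started from a sufficiently small error in $C^1$.

The synchronous cycle gives the continuation of the repelling fixed point at the origin. Transversal intersections with its unstable manifold persist, which proves spontaneity. ∎

### E. Oscillatory instabilities: proof of Theorem 1(c)

Just past the Hopf point, the symmetric dimer has a stable cycle of small radius $\rho$. Regard the dimer as one unit with $2n$ species, and link corresponding nodes of different dimers with equal weights. The result is a network for the original scheme. It is also of the form (2) for the new units, with coupling $(G(x_1,y_1),G(x_2,y_2))$.

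Extend the normal form coordinate $z$ constantly along strong stable leaves. On the cycle,

$$dz=\tfrac12\ell^T(dx_1-dx_2)+O(\rho)|dx| .$$

The coupling therefore contributes $\kappa(z'-z)+O(\rho^2)$ to $\dot z$.

A relative change of amplitude decays at the rate $2\rho^2\operatorname{Re}g+O(\rho^3)$. Per unit size, it shifts the frequency by $-2\rho^2\operatorname{Im}g+O(\rho^3)$. Up to a relative error $O(\rho)$, the differential of the asymptotic phase is thus

$$d\arg z-\frac{\operatorname{Im}g}{\operatorname{Re}g}\,d\log|z|=\frac{\operatorname{Im}(\bar g\,dz/z)}{\operatorname{Re}g}.$$

It follows that, in $C^1$,

$$\Gamma(\varphi)=\frac{\operatorname{Re}(\bar g\kappa)\sin\varphi+\operatorname{Im}(\bar g\kappa)(\cos\varphi-1)}{\operatorname{Re}g}+O(\rho).$$

For small $\rho$ this function has simple zeros and is not odd. Theorem 2 gives universality up to a fast phase, arbitrarily near the origin.

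In one dimer, the unstable manifold of the origin is a disc bounded by the cycle. It meets every isochron transversally, since the flow does. For uncoupled dimers, the unstable manifold of the origin therefore meets every stable fibre of the product torus transversally. This survives weak coupling. The realizing manifold lies in the torus, so the realization is spontaneous. ∎

### F. Binary networks: proof of Theorem 3

Start from a weighted network constructed above, scaled so that $A_{ij}\le1$. We replace links by random Cayley graphs, in the spirit of [19].

Let $\mathcal G=\mathbb Z_2^d$ and $N=2^d$. Choose sets $S_{ij}=S_{ji}\subset\mathcal G$ by including each element independently with probability $A_{ij}$, and add $0$ to each $S_{ii}$. Join $(i,h)$ to $(j,h')$ when $h+h'\in S_{ij}$. This graph is binary and undirected, and has all loops.

Hoeffding's inequality and a union bound give choices for which, as $N\to\infty$,

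$$\frac{|S_{ij}|}N\to A_{ij},\qquad \max_{\chi\ne1}\frac1N\Big|\sum_{h\in S_{ij}}\chi(h)\Big|\to0,$$

where $\chi$ runs over the characters of $\mathcal G$. In particular, the eigenvalue $0$ of the Laplacian is simple for large $N$, so the graph is connected.

States independent of $h$ form an invariant subspace. On it the equations converge to the weighted ones. They therefore retain the realizing manifold and its transversal connections.

Transverse perturbations split into nontrivial characters, and each obeys

$$\dot u_i=\sum_j\frac{A_{ij}}{k_i}F_1(x_i,x_j)\,u_i+o(1)\max_j|u_j| .$$

In Theorem 1 the leading matrix is arbitrarily close to $F_1(0,0)=J-J_R$. In Theorem 2 it is arbitrarily close to $F_1(x^*(\theta_i),x^*(\theta_i))$, with $\dot\theta_i$ arbitrarily close to $\omega$. These are the equations of the mode $\Lambda=-1$. Its exponential stability survives small perturbations, so transverse perturbations decay uniformly near the manifold. The manifold is asymptotically stable within the subspace, and hence in the whole network. ∎

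### G. The Hopf coefficient of the Volterra model

At the equilibrium $(1,1)$ of (3),

$$J=\begin{pmatrix}0&4\\-4&-2\end{pmatrix},\qquad J_R=\begin{pmatrix}2/3&10/3\\-4&-2\end{pmatrix},\qquad J_c=J-\tfrac32J_R=\begin{pmatrix}-1&-1\\2&1\end{pmatrix}.$$

The eigenvalue $i$ of $J_c$ has $v=(1,-1-i)$ and $\ell=\frac12(1+i,\,i)$. Thus $\kappa=-\frac23-4i$.

Write the deviations at the two nodes of the dimer as $u\pm e$. Then

$$\dot e=J_ce+P(e,u),\qquad \dot u=Ju+(-2e_1e_2,\;2e_1e_2+e_2^2)+O(|u|^2),$$

where

$$P(e,u)=\big(3e_1u_2-e_2u_1,\;(2e_1-e_2)u_2-4e_2u_1\big).$$

Insert $e=zv+\bar z\bar v$ and $u=u^{(0)}|z|^2+(u^{(2)}z^2+\text{c.c.})+\cdots$. At second order,

$$-Ju^{(0)}=(4,0),\qquad (2i-J)u^{(2)}=(2+2i,-2).$$

Hence $u^{(0)}=(\frac12,-1)$ and $u^{(2)}=\frac1{10}(-4+8i,\,-9-7i)$. The coefficient of $|z|^2z$ in $\dot z$ is

$$-g=\ell^T\big[P(v,u^{(0)})+P(\bar v,u^{(2)})\big]=\tfrac1{10}\,\ell^T(-48-4i,\;-28+46i)=-\tfrac92-4i .$$
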